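\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Ta}{\mathrm{Ta}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\psca}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
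\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Global stability of fast rotating fluids heated from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional rotating Rayleigh--B\'enard convection at finite Prandtl number, in a periodic layer or in an upright container, between no-slip or stress-free plates. We show that rotation suppresses convection for disturbances of any size: for a fixed Prandtl number and any $\eta>0$, every Leray--Hopf solution converges exponentially to the conduction state when the Taylor number $\Ta$ is large and the Rayleigh number is at most $\Ta^{1/2-\eta}$. The exponent $1/2$ is optimal in a circular cylinder with an insulating side wall, where we prove that wall modes are unstable at a Rayleigh number of order $\Ta^{1/2}$. The proof combines a parameter-dependent frequency cut-off with an averaging estimate along particle paths which uses only the energy dissipation.
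\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Boussinesq system for a fluid which is heated from below and spins about the vertical axis,
\begin{equation}\tag{RB}\label{RB}
\left\lbrace
\begin{aligned}
&\dd_t u+u\cdot\nabla u+\nabla p+\frac{\Pr}{E}\,e_3\wedge u=\Pr\,\Delta u+\Pr\,\Ra\,\theta e_3,\qquad \dive u=0,\\
&\dd_t\theta+u\cdot\nabla\theta=\Delta\theta+u_3,\\
&(u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}
\right.
\end{equation}
The fluid fills $\cO=\Sigma\times\,]0,1[$, its velocity is $u=(u_h,u_3)$ and its temperature is $1-x_3+\theta$. The solution $(u,\theta)=(0,0)$ is the \emph{conduction state}. The Rayleigh number $\Ra$ measures the heating, the Prandtl number $\Pr$ compares viscosity with thermal diffusivity, and the Ekman number $E$ compares viscous forces with the Coriolis force. The Taylor number is $\Ta=E^{-2}$. As usual, centrifugal buoyancy is neglected.

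Linear theory and experiments show that fast rotation delays the onset of convection. The question which we address is whether it does so for \emph{all} initial data, and up to which Rayleigh number. The obstacle is that the Coriolis force does no work. It is therefore absent from the energy balance, which is the main source of information on large three-dimensional flows.

\subsection{Rotating convection and its stability thresholds}

The cross-section $\Sigma$ is either a rectangular flat torus (we speak of a \emph{layer}) or a smooth bounded domain of $\R^2$ (a \emph{container}). On the plates $x_3=0,1$ we impose $u_3=\theta=0$, together with
\[
u_h=0\quad\text{(no-slip plates)}\qquad\text{or}\qquad \dd_3u_h=0\quad\text{(stress-free plates)}.
\]
On the side wall of a container we impose $u=0$, together with $\theta=0$ (conducting wall) or $\dd_n\theta=0$ (insulating wall). In a stress-free layer the mean velocity rotates without damping, and we normalize it to be zero. We put
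\[
\gamma=\tfrac32\ \text{ if there is an insulating wall},\qquad \gamma=2\ \text{ otherwise}.
\]

Let $\cV$ be the space of divergence-free $H^1$ fields which satisfy the above Dirichlet conditions and normalization, and let $\cH\subset H^1(\cO)$ be the corresponding space of temperatures. We write $\norm{\cdot}$ and $\psca{\cdot,\cdot}$ for the norm and the scalar product of $L^2$, and $\lambda_1>0$ for the best constant in $\lambda_1\norm{u}^2\leq\norm{\nabla u}^2$, $u\in\cV$. A \emph{weak solution} is a pair $(u,\theta)\in L^2_{loc}([0,\infty[;\cV\times\cH)$, weakly continuous with values in $L^2$, which satisfies \eqref{RB} against the bounded elements of $\cV\times\cH$, and such that
\begin{equation}\label{eq:LH}
\frac12\norm{u(t)}^2+\Pr\int_{t'}^t\norm{\nabla u}^2\leq\frac12\norm{u(t')}^2+\Pr\,\Ra\int_{t'}^t\psca{u_3,\theta}
\end{equation}
for $t'=0$ and almost every $t'>0$, and for all $t\geq t'$. The Leray--Hopf construction provides such a solution for all data in the $L^2$ closure of $\cV\times\cH$. Set
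\[
\cE(t)=\frac{\norm{u(t)}^2}{\Pr\,\Ra}+\norm{\theta(t)}^2 .
\]
We say that conduction is \emph{globally stable} if there are $C,c>0$ such that $\cE(t)\leq Ce^{-ct}\cE(0)$ for every weak solution. For given $\Pr$ and $\Ta$, let $\Ra_G$ be the largest number such that this holds for all $\Ra<\Ra_G$. Let $\Ra_L$ be the infimum of the Rayleigh numbers for which the linearized system has an eigenvalue with nonnegative real part.

\subsection{A short review of earlier work}

For a layer, Chandrasekhar \cite{Ch} found that $\Ra_L$ grows like $\Ta^{2/3}$. In a container with an insulating wall, convection starts earlier, in the form of waves which travel along the wall \cite{GKMN}. Matched asymptotic expansions by Herrmann and Busse \cite{HB} and by Kuo and Cross \cite{KC} place their onset at $\Ra\approx31.8\,\Ta^{1/2}$ for a flat wall. Vasil et al.\ \cite{Va} recently derived a reduced model of this regime. Linear theory does not answer our question, since subcritical convection occurs in rotating fluids, as was found by Veronis \cite{Ve}.

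The energy method of Joseph \cite{Jo} rests on the inequality
\begin{equation}\label{eq:energy}
\frac12\frac{d\cE}{dt}+\frac{\norm{\nabla u}^2}{\Ra}+\norm{\nabla\theta}^2\leq2\psca{u_3,\theta}.
\end{equation}
It gives a lower bound for $\Ra_G$ which does not depend on $\Ta$. For instance, Poincar\'e's inequality yields $\Ra_G\geq\pi^4$. Galdi and Straughan \cite{GS} obtained a nonlinear threshold which increases with $\Ta$ by means of a generalized energy. Their theorem is conditional, that is, restricted to small disturbances, and so are its refinements by Mulone and Rionero \cite{MR} and by Kaiser and Xu \cite{KX}. See \cite{Str} for an account of this theory and \cite{FGM} for rigid plates.

The same obstacle appears in the theory of bounds on heat transport \cite{FAW}. Bounds which depend on the rotation are known at infinite Prandtl number, where the momentum equation is linear and has no time derivative. They were obtained by Constantin, Hallstrom and Putkaradze \cite{CHP}, and for asymptotically reduced models in \cite{GW,PWFG}. Tilgner \cite{Ti} considers extensions to large Prandtl numbers. We refer to \cite{Ar,ZAMJ} for recent work on internal heating and for further references. We are not aware of any earlier proof that $\Ra_G\to\infty$ as $\Ta\to\infty$ at a fixed finite Prandtl number.

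Fast rotation is known to control large solutions of other systems, see \cite{BMN,CDGG}. Gallet \cite{Ga} proved that body-forced flows at a given Reynolds number become two-dimensional when the rotation is fast enough. Our starting point is the work of Ngo and Scrobogna \cite{NS} on weakly compressible inviscid fluids in $\R^3$. They cut the frequencies at a power of the small parameter, discard the remainder by its regularity, and show that the retained part is small because it oscillates. This gain is then inserted into an energy estimate which does not see the rotation.

\subsection{Main results and plan of the paper}

\begin{theorem}\label{th:main}
Let $\eta>0$. There is $c>0$, depending only on $\eta$ for a layer and only on $\eta$ and $\Sigma$ for a container, with the following property. If $\Pr>0$, $\Ta>0$ and $\Ra\geq1$ satisfy
\begin{equation}\label{eq:hyp}
\Ra\leq c\,\Ta^{\gamma/3}\qquad\text{and}\qquad \Ra^{1+\eta}\leq c\,\Pr\,\Ta^{1/2},
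\end{equation}
then every weak solution of \eqref{RB} satisfies
\[
\cE(t)\leq4\,\Ra\;e^{-\mu t/2}\,\cE(0)\quad\text{for all }t\geq0,\qquad \mu=\min\{\pi^2,\lambda_1\Pr\}.
\]
\end{theorem}

In the usual laboratory geometry, the resulting exponent cannot be improved.

\begin{theorem}\label{th:sharp}
Let $\Sigma$ be a disc, with an insulating side wall and with no-slip or stress-free plates. There is $R>0$, depending only on the radius, such that for every $\Pr>0$ and all large enough $\Ta$, the linearized system at $\Ra=R\,\Ta^{1/2}$ has an eigenvalue with positive real part. For all $\Pr>0$, $\eta>0$ and all large enough $\Ta$, we have
\[
\Ta^{1/2-\eta}\leq\Ra_G\leq\Ra_L\leq R\,\Ta^{1/2}.
\]
\end{theorem}

\begin{rem}\mbox{}
\begin{enumerate}
\item Theorem \ref{th:main} assumes no smallness and no regularity of the solution. In a layer, the condition \eqref{eq:hyp} does not involve the horizontal periods. Under this condition the Nusselt number of every weak solution is equal to $1$.

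\item In a stress-free layer, there is a neutral mode with horizontal wave number $k$ when $\Ra=((k^2+\pi^2)^3+\pi^2\Ta)/k^2$, see \cite{Ch}. Choosing $k$ of order $\Ta^{1/6}$ and using Theorem \ref{th:main}, we see that $\Ra_G$ is comparable to $\Ta^{2/3}$ when $\Ta$ is large and $\Pr\geq\Ta^{1/6+\eta}$.

\item For a layer or a conducting wall, at fixed $\Pr$, we prove $\Ra_G\geq\Ta^{1/2-\eta}$ and do not reach the linear exponent $2/3$. We do not know the true exponent in these cases, nor whether $\eta$ can be removed from Theorem \ref{th:sharp}.
\end{enumerate}
\end{rem}

We apply the scheme of \cite{NS} to the source term $\psca{u_3,\theta}$ of \eqref{eq:energy}. Frequencies larger than a power of $\Ra$ are absorbed by the dissipation. Waves cannot escape from $\cO$, so the Strichartz estimates of \cite{NS} are not available for the other frequencies, and we exploit their oscillation in time instead. Put
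\[
\Omega=\frac{\Pr}{E},\qquad \omega=\curl u,\qquad \cD f=\dd_tf+\dive(fu).
\]
Apart from its linear terms, the vorticity equation says that $\dd_3u=\cD(\omega/\Omega)-\omega\cdot\nabla u/\Omega$. We would like to integrate this relation in $x_3$ and obtain
\begin{equation}\label{eq:goal}
u_3\approx\cD Z+e,\qquad \norm{Z}\lesssim\Omega^{-1}\norm{\nabla u},\qquad\norm{e}_{L^1}\lesssim\Omega^{-1}\norm{\nabla u}^2 .
\end{equation}
Since the temperature is bounded and $\cD\theta$ is known, $\psca{u_3,\theta}$ would then be a time derivative, up to $\Ra/\Omega$ times the dissipation. Correctors of this kind are familiar in singular limits \cite{Sch}.

The difficulty is that $\cD$ does not commute with vertical integration. A direct bound of the commutator loses the full cut-off frequency. To avoid this loss, we integrate along approximate vortex lines. We build them by composing short vertical displacements, and we restore a Lipschitz bound after each round of compositions. This is the main new argument of the paper. Its ingredients are the commutator estimate of DiPerna and Lions \cite{DL}, a dyadic variant of the Lipschitz truncation of Acerbi and Fusco \cite{AF}, and displacement fields as in Lagrangian-mean theory \cite{AM}.

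Section \ref{se:prel} collects the tools. In Section \ref{se:dec} we introduce the cut-offs and estimate all the linear errors, including those due to the boundary layers. Section \ref{se:av} contains the averaging estimate behind \eqref{eq:goal}. Theorem \ref{th:main} is proved in Section \ref{se:nl} and Theorem \ref{th:sharp} in Section \ref{se:wall}. A standard lemma on the temperature equation is proved in the appendix.

\section{Preliminaries}\label{se:prel}

Until the end of Section \ref{se:nl}, $C$ denotes a constant which is absolute for a layer and depends only on $\Sigma$ for a container.

\subsection{Extension and dyadic blocks}

Let $X=\Sigma\times(\R/2\Z)$ for a layer and $X=\R^2\times(\R/2\Z)$ for a container. We extend $u_h$ as an even function of $x_3$, and $u_3$ and $\theta$ as odd functions. In a container we extend all of them by zero outside $\Sigma$. If $u\in\cV$, its extension belongs to $H^1(X)$ and is divergence-free. By $\nabla\theta$ we always mean the gradient inside $\Sigma\times(\R/2\Z)$, extended by zero. Until the end of Section \ref{se:nl}, norms and scalar products are taken on $X$. This multiplies all the energies by $2$.

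The system \eqref{RB} is invariant under this reflection. By splitting a test function into its two parity components, we see that the temperature equation holds in the sense of distributions in $\Sigma\times(\R/2\Z)$. The momentum equation holds there for stress-free plates, and it holds away from $x_3\in\Z$ for no-slip plates.

Fix a radial function $\psi\in C_c^\infty(\R^3;[0,1])$ with $\psi=1$ for $|\xi|\leq1$ and $\psi=0$ for $|\xi|\geq2$, and set
\[
S_j=\psi(2^{-j}D),\qquad\Delta_0=S_0,\qquad\Delta_j=S_j-S_{j-1}\quad(j\geq1).
\]
We regard functions on $X$ as functions on $\R^3$, so that these operators are convolutions with rescaled Schwartz kernels. For $1\leq p\leq\infty$ we have, with absolute constants,
\begin{equation}\label{eq:LP}
S_{j+1}\Delta_j=\Delta_j,\qquad\norm{S_jf}_{L^p}+2^{-j}\norm{\nabla S_jf}_{L^p}\leq C\norm{f}_{L^p},\qquad\norm{\Delta_jf}\leq C2^{-j}\norm{f}_{H^1}.
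\end{equation}
We also use the vertical translations and their integrals,
\[
\tau_sf(x)=f(x+se_3),\qquad I_s=\int_0^s\tau_{s'}\,ds',\qquad I_s\dd_3=\tau_s-1 .
\]

\subsection{Commutators and changes of variables}

\begin{lemma}\label{le:comm}
Let $u\in H^1(X)$ be divergence-free, $Y\in L^2(X)$, and let $K$ be a Schwartz function on $\R^3$. Then
\[
\norm{\dive\big((K*Y)u\big)-K*\dive(Yu)}_{L^1}\leq\norm{\nabla u}\,\norm{Y}\int_{\R^3}|y|\,|\nabla K(y)|\,dy .
\]
\end{lemma}

\begin{proof}
The function on the left is $\int\nabla K(y)\cdot\big(u(x)-u(x-y)\big)Y(x-y)\,dy$, and we have $\norm{u-u(\cdot-y)}\leq|y|\,\norm{\nabla u}$.
\end{proof}

For a vector field $Y$, we let $\norm{\nabla Y}_{L^\infty}$ be its Lipschitz constant.

\begin{lemma}\label{le:change}
Let $Y$ be a smooth vector field on $X$ with $\norm{\nabla Y}_{L^\infty}\leq\frac12$, and let $\Psi(x)=x+se_3+Y(x)$. Then $\Psi$ is a diffeomorphism of $X$, and
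\[
\norm{f\circ\Psi}_{L^p}\leq8\norm{f}_{L^p}\quad(1\leq p\leq\infty),\qquad\norm{f\circ\Psi-\tau_sf}_{L^1}\leq8\norm{Y}\,\norm{\nabla f}.
\]
\end{lemma}

\begin{proof}
For $0\leq r\leq1$, the map $\Psi_r(x)=x+se_3+rY(x)$ is bijective by the contraction principle, and its Jacobian is at least $1/8$. This gives the first bound for every $\Psi_r$. The second one follows from $f\circ\Psi-\tau_sf=\int_0^1Y\cdot(\nabla f)\circ\Psi_r\,dr$.
\end{proof}

\subsection{The temperature equation}

\begin{lemma}\label{le:temp}
Let $u\in L^2(0,T;\cV)$, $f\in L^2(0,T;L^2)$ and $\zeta_0\in L^2$. The problem
\[
\dd_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=f,\qquad\zeta(0)=\zeta_0,
\]
has exactly one weak solution in $L^2(0,T;\cH)$ which is weakly continuous in $L^2$. For all $0\leq t'\leq t\leq T$, it satisfies
\begin{equation}\label{eq:tempenergy}
\frac12\norm{\zeta(t)}^2+\int_{t'}^t\norm{\nabla\zeta}^2\leq\frac12\norm{\zeta(t')}^2+\int_{t'}^t\psca{f,\zeta}.
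\end{equation}
If $f=u_3$ and $\zeta_0=0$, then $|\zeta|\leq1$.
\end{lemma}

\section{Decomposition of the velocity}\label{se:dec}

Time plays no role in this section. Let $0<\ell\leq\ell_0$, where $\ell_0=1/4$ for a layer and $\ell_0\leq1/4$ is small, depending on $\Sigma$, for a container. We suppose that
\begin{equation}\label{eq:scales}
|E|\leq\ell^3,\qquad\text{and we set}\qquad\delta=\ell^{3/2},\qquad\Pi=\psi(\ell D).
\end{equation}
Negative values of $E$ will be used in Section \ref{se:wall}. Consider the boundary regions
\[
\cS=\{x\in X:\ x_h\in\Sigma,\ \dist(x_h,\dd\Sigma)\leq2\ell\},\qquad\cP=\{x\in X:\ \dist(x_3,\Z)\leq2\delta\},
\]
with $\cS=\varnothing$ for a layer. The one-dimensional Poincar\'e and trace inequalities in the normal direction give, for $u\in\cV$ and $\zeta\in\cH$,
\begin{equation}\label{eq:S}
\norm{u}_{L^2(\cS)}\leq C\ell\norm{\nabla u},\qquad
\norm{\zeta}_{L^2(\cS)}^2\leq C\ell\norm{\zeta}\,\norm{\nabla\zeta},\qquad
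\norm{\zeta}_{L^2(\cS)}\leq C\ell^{\gamma-1}\norm{\nabla\zeta}.
\end{equation}
In the same way,
\begin{equation}\label{eq:P}
\norm{f}_{L^2(\cP)}\leq C\delta^{1/2}\big(\norm{f}+\norm{\dd_3f}\big),\qquad
\norm{f}_{L^2(\cP)}\leq C\delta\norm{\dd_3f}\quad\text{if }f|_{x_3\in\Z}=0 .
\end{equation}

We choose a smooth cut-off $\chi=\chi_1(x_h)\chi_2(x_3)$, with both factors in $[0,1]$, as follows. For a layer, $\chi_1=1$. For a container, $\chi_1\in C_c^\infty(\Sigma)$ equals $1$ at the points of $\Sigma$ at distance at least $2\ell$ from $\dd\Sigma$. For stress-free plates, $\chi_2=1$. For no-slip plates, $\chi_2$ is even and $2$-periodic, vanishes near $\Z$, and equals $1$ at distance at least $2\delta$ from $\Z$. We require $|\nabla^j\chi_1|\leq C\ell^{-j}$ and $|\chi_2^{(j)}|\leq C\delta^{-j}$ for $j\leq2$. By \eqref{eq:S} and \eqref{eq:P},
\begin{equation}\label{eq:hardy}
\norm{u\cdot\nabla\chi}+\norm{u\cdot\nabla\chi_1}\leq C\norm{\nabla u}.
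\end{equation}

Given $u\in\cV$, $\theta\in\cH$ and an integer $N\geq2/\ell$, we define
\begin{equation}\label{eq:defW}
F=\chi\big(\dd_3u+E\Delta\omega+E\,\Ra\,\curl(\theta e_3)\big),\qquad W_s=I_s\Pi F,\qquad
\cW=-\frac1N\sum_{m=0}^{N-1}e_3\cdot W_{2m/N}.
\end{equation}
Note that $F_3=\chi(\dd_3u_3+E\Delta\omega_3)$ and $\cW$ depend only on $u$. The next lemma says that $W_s$ is close to $(\tau_s-1)u$ and that $\cW$ can replace $u_3$ in the heat flux.

\begin{lemma}\label{le:dec}
For $0\leq s\leq2$ and $\zeta\in\cH$,
\begin{align}
\norm{W_s-(\tau_s-1)u}&\leq C\big(\ell\norm{\nabla u}+|E|\,\Ra\,\norm{\nabla\theta}\big),\label{eq:slip}\\
|\psca{u_3,\zeta}-\psca{\cW,\chi_1\zeta}|&\leq C\ell\,\norm{\nabla u}\big(\norm{\zeta}_{L^2(\cS)}+\ell\norm{\nabla\zeta}\big).\label{eq:flux}
\end{align}
\end{lemma}

\begin{proof}
Let $f\in L^2(X)$ be a scalar function. Put $\Phi_0=I_s^*\Pi f$ and $\Phi=\chi_1\Phi_0$. For $i=1,2,3$, we use $1-\chi=(1-\chi_1)+\chi_1(1-\chi_2)$ to write
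\begin{multline}\label{eq:dual}
\psca{e_i\cdot W_s-(\tau_s-1)\Pi u_i,f}=\psca{F_i-\dd_3u_i,\Phi_0}\\
=\psca{(1-\chi_1)u_i,\dd_3\Phi_0}-\psca{(1-\chi_2)\dd_3u_i,\Phi}+E\psca{\Delta\omega_i,\chi_2\Phi}+E\,\Ra\,\psca{e_i\cdot\curl(\theta e_3),\chi_2\Phi}.
\end{multline}
The operators $I_s^*$ and $\dd_3I_s^*=1-\tau_{-s}$ act only in $x_3$ and have norm at most $2$.

\smallskip
\noindent\emph{The vertical component.} Let $\nu(f)=\norm{\Pi f}_{L^2(\cS)}+\ell\norm{\nabla\Pi f}$. The derivatives of $\chi_1$ are supported in $\cS$. Hence Bernstein's inequality and \eqref{eq:P} give
\[
\norm{\nabla_h\Phi}+\norm{\dd_3\nabla_h\Phi}+\ell\norm{\nabla_h^2\Phi}+\delta^{-1/2}\norm{\nabla_h\Phi}_{L^2(\cP)}\leq C\ell^{-1}\nu(f).
\]
Take $i=3$ in \eqref{eq:dual}. The last term is zero. By \eqref{eq:S}, the first term is at most $C\ell\norm{\nabla u}\nu(f)$. The second term is present only for no-slip plates. Since $\dd_3u_3=-\dive_hu_h$ and $u_h$ then vanishes on the plates, this term is at most
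\[
\norm{u_h}_{L^2(\cP)}\norm{\nabla_h\Phi}_{L^2(\cP)}\leq C\delta^{3/2}\ell^{-1}\norm{\nabla u}\,\nu(f).
\]
Since $\omega_3=\dd_1u_2-\dd_2u_1$, the third term is at most
\[
C|E|\,\norm{\nabla u}\,\norm{\nabla(\chi_2\nabla_h\Phi)}\leq C|E|\big(\ell^{-2}+\delta^{-1/2}\ell^{-1}\big)\norm{\nabla u}\,\nu(f).
\]
With \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:vert}
|\psca{e_3\cdot W_s-(\tau_s-1)\Pi u_3,f}|\leq C\ell\,\norm{\nabla u}\,\nu(f).
\end{equation}

\smallskip
\noindent\emph{The horizontal components.} Let $i=1,2$ and $\norm{f}=1$. The distribution $F_i-\dd_3u_i$ is odd in $x_3$, so we may replace $\Phi_0$ by its odd part in \eqref{eq:dual}. Then $\Phi$ vanishes for $x_3\in\Z$, and
\[
\norm{\Phi_0}+\norm{\dd_3\Phi_0}\leq C,\qquad\norm{\nabla^2\Phi}\leq C\ell^{-2},\qquad\norm{\Phi}_{L^2(\cP)}\leq C\delta .
\]
It follows that $\norm{\Delta(\chi_2\Phi)}\leq C(\ell^{-2}+\delta^{-1})$. Therefore \eqref{eq:dual} is at most
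\[
C\big(\ell+\delta+|E|\ell^{-2}+|E|\delta^{-1}\big)\norm{\nabla u}+C|E|\,\Ra\,\norm{\nabla\theta}\leq C\big(\ell\norm{\nabla u}+|E|\,\Ra\,\norm{\nabla\theta}\big).
\]
Since $\nu(f)\leq C\norm{f}$ and $\norm{u-\Pi u}\leq\ell\norm{\nabla u}$, this bound and \eqref{eq:vert} prove \eqref{eq:slip}.

\smallskip
\noindent\emph{The heat flux.} The function $\Pi u_3$ is odd in $x_3$, so its vertical frequencies are of the form $\pi q$ with $q\in\Z$ and $0<|q|<N$. Hence $\sum_{m<N}\tau_{2m/N}\Pi u_3=0$. Averaging \eqref{eq:vert} over $s=2m/N$ gives
\[
|\psca{\cW-\Pi u_3,f}|\leq C\ell\,\norm{\nabla u}\,\nu(f).
\]
Now take $f=\chi_1\zeta\in H^1(X)$. As $\norm{f-\Pi f}\leq\ell\norm{\nabla f}$, we have
\[
\nu(f)+\ell\norm{\nabla f}\leq C\big(\norm{\zeta}_{L^2(\cS)}+\ell\norm{\nabla\zeta}\big).
\]
Moreover $|\psca{u_3-\Pi u_3,f}|\leq\ell^2\norm{\nabla u}\,\norm{\nabla f}$ by Plancherel's theorem, and $|\psca{u_3,\zeta-f}|\leq C\ell\norm{\nabla u}\,\norm{\zeta}_{L^2(\cS)}$ by \eqref{eq:S}. This proves \eqref{eq:flux}.
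\end{proof}

\section{Averaging estimates along particle paths}\label{se:av}

This section uses no equation of motion. Let $u\in L^\infty(0,T;L^2(X))\cap L^2(0,T;H^1(X))$ be divergence-free, and let $\cD$ act on vector fields componentwise. We fix nonnegative functions of time
\begin{equation}\label{eq:abg}
a\in L^\infty(0,T),\quad b\in L^1(0,T),\quad g\in L^2(0,T),\qquad\text{with}\quad\norm{\nabla u}\leq g,\quad ag\leq b .
\end{equation}
Inequalities between functions of time are meant almost everywhere. Let $J$ be the smallest integer such that $2^J\geq2/\ell$.

\begin{defn}
A scalar or vector function $v$ on $]0,T[\times X$ belongs to $\cC(\alpha,\beta)$ if
\[
v=\cD Y+e\ \text{ in the sense of distributions},\qquad\text{with}\qquad\norm{Y}\leq\alpha a,\quad\norm{e}_{L^1}\leq\beta b .
\]
We call $Y$ a \emph{corrector} of $v$. A function is \emph{regular} if it belongs to $W^{1,1}(0,T;H^m(X))$ for every $m$.
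\end{defn}

The classes $\cC(\alpha,\beta)$ are convex and symmetric. On regular functions, $\cD=\dd_t+u\cdot\nabla$ obeys the chain rule almost everywhere.

We consider a family $(W_s)_{0\leq s\leq2}$ of time-dependent vector fields, with spatial spectrum in $\{|\xi|\leq2/\ell\}$, such that
\begin{equation}\label{eq:cocycle}
W_{s+s'}=W_s+\tau_sW_{s'},\qquad\norm{W_s}_{H^1}\leq g,\qquad\norm{W_s-(\tau_s-1)u}\leq\ell g .
\end{equation}
The purpose of the section is to pass from a very short increment $s$ to increments of order one.

\begin{theorem}\label{th:av}
Let $n\geq1$ and $M\geq2$ be integers, $N=M^n$ and $s_0=2/N$. Assume \eqref{eq:abg}, \eqref{eq:cocycle} and $W_{s_0}\in\cC(s_0,s_0)$. Then $\cW=-N^{-1}\sum_{m<N}e_3\cdot W_{ms_0}$ can be written as $\cW=\cD Z+e$, where $Z$ is regular and
\[
\norm{Z}+\ell\norm{\nabla Z}\leq\Lambda a,\qquad\norm{e}_{L^1}\leq\Lambda b,\qquad\Lambda=C_nJ^{n+2}M .
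\]
The constant $C_n$ depends only on $n$.
\end{theorem}

The loss is thus essentially $N^{1/n}$ instead of $N$. The proof alternates two operations. The first one makes a corrector Lipschitz.

\begin{lemma}\label{le:lip}
Let $v\in\cC(\alpha,\beta)$ have spectrum in $\{|\xi|\leq2/\ell\}$ and satisfy $\norm{v}_{H^1}\leq g$. For $0<\eps\leq1$, we have
\[
v\in\cC\big(CJ\alpha,\ CJ\beta+CJ^2\eps^{-1}\alpha\big)
\]
with a regular corrector $Z$ such that $\norm{\nabla Z}_{L^\infty}\leq\eps$ and $\ell\norm{\nabla Z}\leq16\norm{Z}$.
\end{lemma}

\begin{proof}
Arguing on each component, we may suppose that $v$ is scalar. Let $v=\cD Y+e$ as in the definition, and put $Y_j=\Delta_jY$ for $0\leq j\leq J$. We have $\dd_tY_j=\Delta_j(v-e-\dive(Yu))$, where $v\in L^2(0,T;L^2)$ and $e,Yu\in L^1(0,T;L^1)$. Hence $Y_j$ is regular. By Lemma \ref{le:comm} and \eqref{eq:abg},
\[
\cD Y_j=\Delta_jv-f_j,\qquad\norm{f_j}_{L^1}\leq C(\alpha+\beta)b .
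\]
With a large absolute constant $C_0$, set
\[
\kappa_j=\frac{\eps2^{-j}}{C_0J},\qquad t_j=\tanh\frac{Y_j}{\kappa_j},\qquad Z=\sum_{j=0}^JS_{j+1}(\kappa_jt_j).
\]
These functions are regular, and $|\kappa_jt_j|\leq\min\{\kappa_j,|Y_j|\}$. By \eqref{eq:LP}, we get $\norm{\nabla Z}_{L^\infty}\leq\eps$ and $\norm{Z}\leq CJ\alpha a$. The spectrum of $Z$ lies in $\{|\xi|\leq2^{J+2}\}$, and $2^{J+2}\leq16/\ell$.

The chain rule gives
\[
\Delta_jv-\cD(\kappa_jt_j)=t_j^2\,\Delta_jv+(1-t_j^2)f_j .
\]
Since $t_j^2\leq|Y_j|/\kappa_j$ and $\norm{\Delta_jv}\leq C2^{-j}g$, the $L^1$ norm of the right-hand side is at most
\[
\kappa_j^{-1}\norm{Y_j}\,\norm{\Delta_jv}+\norm{f_j}_{L^1}\leq C\big(J\eps^{-1}\alpha+\beta\big)b .
\]
We apply $S_{j+1}$. By Lemma \ref{le:comm}, commuting it with $\cD$ costs at most $Cg\norm{Y_j}\leq C\alpha b$ in $L^1$. As $v=\sum_{j\leq J}S_{j+1}\Delta_jv$, summation over $j$ gives the required bound on $\norm{v-\cD Z}_{L^1}$.
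\end{proof}

The second operation composes Lipschitz correctors. If $Y$ is a corrector of $W_s$, the point $x+se_3+Y(t,x)$ almost moves with the fluid when $x$ does. This property survives composition.

\begin{lemma}\label{le:comp}
Let $s_1,\dots,s_M\geq0$ have sum $s\leq2$. Suppose that $W_{s_i}\in\cC(\alpha_i,\beta_i)$, with regular correctors $Z_i$ such that $\norm{\nabla Z_i}_{L^\infty}\leq1/(3M)$ and $\ell\norm{\nabla Z_i}\leq16\norm{Z_i}$. Then
\[
W_s\in\cC(C\alpha,\ C\beta+CM\alpha),\qquad\text{where}\quad\alpha=\sum_i\alpha_i,\quad\beta=\sum_i\beta_i .
\]
\end{lemma}

\begin{proof}
Put $\eps=1/(3M)$, $\sigma_i=s_1+\dots+s_i$ and $f_i=W_{s_i}-\cD Z_i$. Starting from $\sigma_0=0$ and $Y_0=0$, define
\[
\Psi_i(t,x)=x+\sigma_ie_3+Y_i(t,x),\qquad Y_{i+1}=Y_i+Z_{i+1}\circ\Psi_i,
\]
where the composition is in the space variable. By induction,
\[
1+\norm{\nabla Y_i}_{L^\infty}\leq(1+\eps)^i\leq e^{1/3}<\tfrac32 .
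\]
Thus Lemma \ref{le:change} applies to each $\Psi_i$, the $Y_i$ are regular, and $\norm{Y_i}\leq8\alpha a$.

It remains to bound $r_i=W_{\sigma_i}-\cD Y_i$. We have $r_0=0$. By the chain rule,
\[
\cD(Z_{i+1}\circ\Psi_i)=(\cD Z_{i+1})\circ\Psi_i+d_i\cdot(\nabla Z_{i+1})\circ\Psi_i,
\]
where
\[
d_i=u+\cD Y_i-u\circ\Psi_i=\big(W_{\sigma_i}-(\tau_{\sigma_i}-1)u\big)+\big(\tau_{\sigma_i}u-u\circ\Psi_i\big)-r_i .
\]
Together with $W_{\sigma_{i+1}}=W_{\sigma_i}+\tau_{\sigma_i}W_{s_{i+1}}$, this yields
\begin{equation}\label{eq:rec}
r_{i+1}=r_i+f_{i+1}\circ\Psi_i+\big(\tau_{\sigma_i}W_{s_{i+1}}-W_{s_{i+1}}\circ\Psi_i\big)-d_i\cdot(\nabla Z_{i+1})\circ\Psi_i .
\end{equation}
By Lemma \ref{le:change}, the second and third terms on the right have $L^1$ norms at most $8\beta_{i+1}b$ and $8g\norm{Y_i}$. In the last term, we use the $L^2$ bound on $\nabla Z_{i+1}$ for the first part of $d_i$, and the $L^\infty$ bound for the two other parts:
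\[
\norm{d_i\cdot(\nabla Z_{i+1})\circ\Psi_i}_{L^1}\leq8\ell g\norm{\nabla Z_{i+1}}+8\eps g\norm{Y_i}+\eps\norm{r_i}_{L^1}.
\]
Since $ag\leq b$, we deduce from \eqref{eq:rec} that
\[
\norm{r_{i+1}}_{L^1}\leq(1+\eps)\norm{r_i}_{L^1}+C(\beta_{i+1}+\alpha)b .
\]
Hence $\norm{r_M}_{L^1}\leq C(\beta+M\alpha)b$, and $Y_M$ is the required corrector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:av}]
We show by induction on $j\leq n$ that
\begin{equation}\label{eq:ind}
W_s\in\cC(A_js,B_js)\qquad\text{for }s=ms_0,\quad m=0,1,\dots,M^j,
\end{equation}
where $A_0=B_0=1$ and
\[
A_{j+1}=CJA_j,\qquad B_{j+1}=CJ\,(B_j+JMA_j).
\]
The case $j=0$ is the assumption, since $W_0=0$. An integer $0\leq m\leq M^{j+1}$ is a sum of $M$ integers $0\leq m_i\leq M^j$. We apply Lemma \ref{le:lip} with $\eps=1/(3M)$ to each $W_{m_is_0}$, and then Lemma \ref{le:comp}. This gives \eqref{eq:ind} at rank $j+1$.

The factor $M$ multiplies only $A_j$, and it does not enter the recursion for $A_j$. It is therefore lost only once:
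\[
A_n=(CJ)^n,\qquad B_n=(CJ)^n(1+nJM).
\]
By convexity, $\cW\in\cC(2A_n,2B_n)$ and $\norm{\cW}_{H^1}\leq g$. A last application of Lemma \ref{le:lip}, with $\eps=1$, ends the proof.
\end{proof}

\section{The nonlinear problem}\label{se:nl}

We now prove Theorem \ref{th:main}. Let $(u,\theta)$ be a weak solution and let $T>0$ be arbitrary. We choose the cut-off length
\begin{equation}\label{eq:ell}
\ell=c_0\,\Ra^{-1/(2\gamma)},\qquad\text{so that}\qquad\ell^\gamma\Ra^{1/2}=c_0^\gamma,\qquad\ell^{-1}\leq c_0^{-1}\Ra^{1/3}.
\end{equation}
The constant $c_0\leq\ell_0$ will be fixed in Step 3. If $c\leq c_0^{2\gamma}$, the first condition in \eqref{eq:hyp} gives $E\leq\ell^3=\delta^2$, as required in \eqref{eq:scales}. We take
\[
n=\lceil1/\eta\rceil,\qquad M=\lceil(2/\ell)^{1/n}\rceil,\qquad N=M^n,\qquad s_0=2/N\leq\ell,
\]
and we define $F$, $W_s$ and $\cW$ at almost every time by \eqref{eq:defW}. By \eqref{eq:ell}, the constant $\Lambda\geq1$ of Theorem \ref{th:av} satisfies
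\begin{equation}\label{eq:Lambda}
\Lambda^2\leq C(\eta,c_0)\,\Ra^\eta .
\end{equation}

\medskip
\noindent\textit{\textbf{Step 1.} The corrector.} With a large constant $C_1$, put
\[
g=C_1\big(\norm{\nabla u}+\Ra^{1/2}\norm{\nabla\theta}\big),\qquad a=\Omega^{-1}\norm{\Pi(\chi\omega)},\qquad b=\Omega^{-1}g^2 .
\]
Since $\chi\omega=\curl(\chi u)-\nabla\chi\wedge u$, we have both
\begin{equation}\label{eq:a}
a\leq\Omega^{-1}g\qquad\text{and}\qquad a\leq C\,\Omega^{-1}\delta^{-1}\norm{u}.
\end{equation}
Thus \eqref{eq:abg} holds.

Let us check \eqref{eq:cocycle}. The first property follows from the definition of $I_s$. The third one follows from \eqref{eq:slip}, because $E\,\Ra^{1/2}\leq\ell^3\Ra^{1/2}\leq\ell$. For the second one, we write $W_s=\psi(\ell D/2)W_s$ and obtain
\[
\norm{W_s}_{H^1}\leq C\ell^{-1}\norm{W_s-(\tau_s-1)u}+\norm{(\tau_s-1)u}_{H^1}\leq C\big(\norm{\nabla u}+\Ra^{1/2}\norm{\nabla\theta}\big)\leq g .
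\]

We turn to the short increment. For divergence-free $H^1$ fields, the identity
\[
\curl(u\cdot\nabla u)=\sum_j\dd_j(u_j\omega)-\omega\cdot\nabla u
\]
holds in the sense of distributions, by density. We take the curl of the momentum equation, which is valid near the support of $\chi$, and multiply by $\chi/\Omega$. This gives
\begin{equation}\label{eq:vort}
F=\cD\Big(\frac{\chi\omega}{\Omega}\Big)-\frac1\Omega\big(\chi\,\omega\cdot\nabla u+(u\cdot\nabla\chi)\,\omega\big).
\end{equation}
By \eqref{eq:hardy}, the last term has $L^1$ norm at most $C\Omega^{-1}\norm{\nabla u}^2$. As $s_0\leq\ell$, the kernel $K$ of $I_{s_0}\Pi$ satisfies $\int(|K|+|y|\,|\nabla K|)\,dy\leq Cs_0$. We apply this operator to \eqref{eq:vort} and use Lemma \ref{le:comm}. For $C_1$ large, we find that $W_{s_0}\in\cC(s_0,s_0)$, with the corrector $\Omega^{-1}I_{s_0}\Pi(\chi\omega)$.

Theorem \ref{th:av} now provides a regular function $Z$ such that
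\begin{equation}\label{eq:Z}
\cW=\cD Z+e,\qquad\norm{Z}+\ell\norm{\nabla Z}\leq\Lambda a,\qquad\norm{e}_{L^1}\leq\Lambda b .
\end{equation}

\medskip
\noindent\textit{\textbf{Step 2.} The heat flux.} By Lemma \ref{le:temp}, $\theta=\theta_1+\theta_2$, where $\theta_1$ has source $u_3$ and datum $0$, while $\theta_2$ has source $0$ and datum $\theta_0$. In particular $|\theta_1|\leq1$. Set
\[
\cF=\frac{\norm{u}^2}{\Pr\,\Ra}+\norm{\theta_1}^2+\Ra\,\norm{\theta_2}^2,\qquad
\cG=\frac{\norm{\nabla u}^2}{\Ra}+\norm{\nabla\theta_1}^2+\Ra\,\norm{\nabla\theta_2}^2 .
\]
Since $\Ra\geq1$, we have
\begin{equation}\label{eq:FG}
\cE\leq2\cF,\qquad\cF(0)\leq\Ra\,\cE(0),\qquad\mu\cF\leq\cG,\qquad g^2\leq C\,\Ra\,\cG .
\end{equation}

The function $\varphi=\chi_1\theta_1$ is bounded by $1$, vanishes at $t=0$, and satisfies on $X$
\[
\cD\varphi=\dive(\chi_1\nabla\theta_1)-\nabla\chi_1\cdot\nabla\theta_1+\chi_1u_3+\theta_1\,u\cdot\nabla\chi_1 .
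\]
Hence $\varphi\in L^2(0,T;H^1)$ and $\dd_t\varphi\in L^2(0,T;H^{-1})$. It follows that $\psca{Z,\varphi}$ is absolutely continuous, with
\[
\frac{d}{dt}\psca{Z,\varphi}=\psca{\cW,\varphi}-\psca{e,\varphi}+\psca{Z,\cD\varphi}.
\]
We estimate the three terms. By \eqref{eq:flux}, \eqref{eq:S} and \eqref{eq:ell},
\[
|\psca{u_3,\theta_1}-\psca{\cW,\varphi}|\leq C\ell^\gamma\norm{\nabla u}\,\norm{\nabla\theta_1}\leq Cc_0^\gamma\,\cG .
\]
By \eqref{eq:Z} and \eqref{eq:FG},
\[
|\psca{e,\varphi}|\leq\Lambda b\leq C\Lambda\frac{\Ra}{\Omega}\,\cG .
\]
Finally, by \eqref{eq:Z}, \eqref{eq:hardy}, \eqref{eq:a} and the bounds $\norm{u_3}\leq\norm{\nabla u}$ and $\ell^{-1}\leq c_0^{-1}\Ra^{1/2}$,
\[
|\psca{Z,\cD\varphi}|\leq C\Lambda a\big(\ell^{-1}\norm{\nabla\theta_1}+\norm{\nabla u}\big)\leq\frac{C\Lambda}{c_0}\,\frac{\Ra}{\Omega}\,\cG .
\]
Altogether,
\begin{equation}\label{eq:key1}
\Big|\psca{u_3,\theta_1}-\frac{d}{dt}\psca{Z,\varphi}\Big|\leq C\Big(c_0^\gamma+\frac{\Lambda}{c_0}\,\frac{\Ra}{\Omega}\Big)\cG .
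\end{equation}
The second bound in \eqref{eq:a}, with $\Pr=\Omega E\leq\Omega\delta^2$, also gives
\begin{equation}\label{eq:key2}
|\psca{Z,\varphi}|\leq C\Lambda\frac{(\Pr\,\Ra)^{1/2}}{\Omega\delta}\,\cF\leq C\Lambda\Big(\frac{\Ra}{\Omega}\Big)^{1/2}\cF .
\end{equation}

\medskip
\noindent\textit{\textbf{Step 3.} The Lyapunov functional.} The constants $C$ in \eqref{eq:key1} and \eqref{eq:key2} do not depend on $c_0$. We first fix $c_0$ so that $Cc_0^\gamma\leq1/16$. Since $\Omega=\Pr\,\Ta^{1/2}$, the second condition in \eqref{eq:hyp} and \eqref{eq:Lambda} give $\Lambda^2\Ra/\Omega\leq C(\eta,c_0)\,c$. We then choose $c$ so small that the right-hand sides of \eqref{eq:key1} and \eqref{eq:key2} are at most $\cG/8$ and $\cF/8$. The functional
\[
\cL=\tfrac12\cF-2\psca{Z,\varphi}
\]
satisfies $\frac14\cF\leq\cL\leq\cF$ almost everywhere, and $\cL(0)=\frac12\cF(0)$.

Adding suitable multiples of \eqref{eq:LH} and of \eqref{eq:tempenergy} for $\theta_1$ and $\theta_2$, we get
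\[
\frac12\cF(t)+\int_{t'}^t\cG\leq\frac12\cF(t')+\int_{t'}^t\big(2\psca{u_3,\theta_1}+\psca{u_3,\theta_2}\big).
\]
Poincar\'e's inequality gives $|\psca{u_3,\theta_2}|\leq\cG/(2\pi^2)$. With \eqref{eq:key1} and $\cG\geq\mu\cL$, we obtain
\[
\cL(t)+\frac\mu2\int_{t'}^t\cL\leq\cL(t')
\]
for $t'=0$ and almost every $t'>0$, and for $t'\leq t\leq T$. Thus $\cL'+\mu\cL/2\leq0$ in the sense of distributions, and $\cL\leq\cL(0)$. Consequently $\cL(t)\leq e^{-\mu t/2}\cL(0)$ for almost every $t$. By \eqref{eq:FG},
\[
\cE(t)\leq8\cL(t)\leq4\,\Ra\,e^{-\mu t/2}\cE(0).
\]
Weak continuity extends this bound to every $t<T$. As $T$ is arbitrary, Theorem \ref{th:main} follows.\hfill$\square$

\section{Wall modes in a circular cylinder}\label{se:wall}

In this section we prove Theorem \ref{th:sharp}. The boundary layer which appears is that of Stewartson \cite{Ste}, and the limit problem is the one derived formally in \cite{HB,KC,Va}. Our task is to justify the limit, and Lemma \ref{le:dec} supplies the uniform bound which is needed.

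Let $\Sigma$ be the disc of radius $r_0$, with polar coordinates $(r,\vartheta)$. Functions are now complex-valued, and norms are taken on $\cO$, or on $\Sigma$ for functions of $x_h$. We fix $\Pr$ and let $E\to0$. All the estimates are uniform for $\lambda$ in compact subsets of $\{\re\lambda>0\}$.

\medskip
\noindent\textit{\textbf{Step 1.} Elimination of the velocity.} The form
\[
\mathfrak a(u,v)=\frac\lambda{\Pr}\psca{u,v}+\psca{\nabla u,\nabla v}+\frac1E\psca{e_3\wedge u,v}
\]
satisfies $\re\mathfrak a(u,u)\geq\norm{\nabla u}^2$. For $\theta,\zeta\in\cH$, the Lax--Milgram lemma defines $U\theta$ and $U^*\zeta$ in $\cV$ by
\[
\mathfrak a(U\theta,v)=E^{-1}\psca{\theta,v_3},\qquad\mathfrak a(v,U^*\zeta)=E^{-1}\psca{v_3,\zeta}\qquad\text{for all }v\in\cV .
\]
Put $K_E(\theta,\zeta)=\psca{(U\theta)_3,\zeta}$. This form is holomorphic in $\lambda$. If $\theta\neq0$ solves
\begin{equation}\label{eq:eig}
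\psca{\nabla\theta,\nabla\zeta}+\lambda\psca{\theta,\zeta}-R\,K_E(\theta,\zeta)=0\qquad\text{for all }\zeta\in\cH,
\end{equation}
then $e^{\lambda t}(R\,U\theta,\theta)$ solves the linearized system with $\Ra=R/E$.

We apply \eqref{eq:flux} to $u=U\theta$, with $\ell=E^{1/3}$ and $\delta=E^{1/2}$. The equation for the vertical vorticity reads $F_3=(\lambda E/\Pr)\chi\omega_3$, so $\norm{\cW}_{L^2(X)}\leq CE\norm{\nabla u}$. With \eqref{eq:S}, we get
\[
|\psca{u_3,\zeta}|\leq CE^{1/2}\norm{\nabla u}\,|\zeta|_E,\qquad\text{where}\quad|\zeta|_E=\norm{\zeta}^{1/2}\norm{\nabla\zeta}^{1/2}+E^{1/6}\norm{\nabla\zeta}.
\]
On the other hand, $\norm{\nabla u}^2\leq E^{-1}|\psca{u_3,\theta}|$. The same argument applies to $U^*$, with $-E$ in place of $E$ in Lemma \ref{le:dec}. We conclude that
\begin{equation}\label{eq:unif}
\norm{\nabla U\theta}+\norm{\nabla U^*\theta}\leq CE^{-1/2}|\theta|_E,\qquad|K_E(\theta,\zeta)|\leq C|\theta|_E\,|\zeta|_E .
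\end{equation}

\medskip
\noindent\textit{\textbf{Step 2.} The limit of $K_E$.} Fix an integer $n>\pi r_0$ and put $\kappa=n/r_0$. Let $\cH_n\subset\cH$ consist of the functions with angular dependence $e^{in\vartheta}$. By rotational invariance, it is enough to solve \eqref{eq:eig} with $\theta,\zeta\in\cH_n$. For $m=\pi,2\pi,\dots$, let $\theta^{(m)}$ be the term containing $\sin(mx_3)$ in the sine series of $\theta$. Define
\[
K_0(\theta,\zeta)=\sum_m\Gamma_m\int_{\dd\Sigma\times]0,1[}\theta^{(m)}\,\overline{\zeta^{(m)}},\qquad\Gamma_m=\frac{i\kappa}{m(m+i\kappa)} .
\]
The trace inequality gives $|K_0(\theta,\zeta)|\leq C|\theta|_0|\zeta|_0$.

\begin{lemma}\label{le:limit}
As $E\to0$, $K_E$ converges to $K_0$ in the norm of bounded forms on $\cH_n$.
\end{lemma}

\begin{proof}
Expand $\theta$ and $\zeta$ in the eigenfunctions of the Laplacian in $\cH_n$. The tail $\theta'$ which corresponds to the eigenvalues larger than $L$ satisfies $|\theta'|_E\leq(L^{-1/4}+E^{1/6})\norm{\nabla\theta}$. By \eqref{eq:unif}, it is therefore enough to prove $K_E(\theta,\zeta)\to K_0(\theta,\zeta)$ for fixed eigenfunctions
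\[
\theta=f(x_h)\sin(mx_3),\qquad\zeta=\tilde f(x_h)\sin(\tilde mx_3).
\]
Here $f$ and $\tilde f$ are smooth on $\overline\Sigma$, and we write $f=f_0e^{in\vartheta}$ on $\dd\Sigma$.

We approximate $U\theta$ by a divergence-free field of the form
\[
u[B]=\big(B\cos(mx_3),\,-m^{-1}\dive_hB\,\sin(mx_3)\big),\qquad B=B(x_h).
\]
Let $\nabla^\perp=(-\dd_2,\dd_1)$. The thermal wind $u^0=u[-m^{-1}\nabla^\perp f]$ satisfies
\[
e_3\wedge u^0-\nabla\big(m^{-1}f\cos(mx_3)\big)=\theta e_3 .
\]
To correct its boundary values, we put
\[
k=(m/E)^{1/3},\qquad\nu_l=e^{il\pi/3},\qquad q_l^2=k^2\nu_l^2+m^2,\quad\re q_l>0\qquad(l=-1,0,1).
\]
If $\Delta_h\phi=q_l^2\phi$ and $\phi'=k\phi/(m\nu_l^2)$, then the field $u=u[\nabla_h\phi+\nabla^\perp\phi']$ satisfies $\Delta u=k^2\nu_l^2u$. Using $\nu_l^6=1$, we check that
\[
-\Delta u+E^{-1}e_3\wedge u+\nabla p=0,\qquad p=\big(E^{-1}\phi'+k^2\nu_l^2\phi\big)\cos(mx_3).
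\]
We thus take
\[
B=-\frac1m\nabla^\perp f+\sum_l\Big(\nabla_h\phi_l+\frac{k}{m\nu_l^2}\nabla^\perp\phi_l\Big),\qquad
\phi_l=\frac{d_l}{k}\,\frac{\mathrm I_n(q_lr)}{\mathrm I_n(q_lr_0)}\,e^{in\vartheta}.
\]
Here $\mathrm I_n$ is the modified Bessel function. It has no zero with positive real part, and by \cite[\S10.40]{NIST},
\begin{equation}\label{eq:bessel}
\mathrm I_n'(z)/\mathrm I_n(z)=1+O(|z|^{-1})\qquad\text{as }|z|\to\infty,\quad|\arg z|\leq2\pi/5 .
\end{equation}

We require $B_r=0$, $k^{-1}B_\vartheta=0$ and $k^{-1}\dive_hB=0$ at $r=r_0$. This is a linear system for $(d_{-1},d_0,d_1)$. By \eqref{eq:bessel}, it converges as $E\to0$ to
\[
\sum_ld_l\Big(\nu_l-\frac{i\kappa}{m\nu_l^2}\Big)=-\frac{i\kappa}mf_0,\qquad\sum_l\frac{d_l}{m\nu_l}=0,\qquad\sum_ld_l\nu_l^2=0 .
\]
The last two equations give $d_0=0$ and $d_{\pm1}=\pm d\,\nu_{\pm1}$ for some $d$. The first one then reads $i\sqrt3\,d\,(m+i\kappa)=-i\kappa f_0$. The limit system is thus invertible. For small $E$ the boundary conditions can be met with bounded $d_l$, and
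\begin{equation}\label{eq:dl}
\sum_ld_l\nu_l\longrightarrow i\sqrt3\,d=-m\Gamma_mf_0 .
\end{equation}
Green's formula gives $\norm{\nabla_h\phi_l}^2+q_l^2\norm{\phi_l}^2=O(k^{-1})$, and $|\arg q_l^2|\leq2\pi/3$. With elliptic regularity, we deduce that
\begin{equation}\label{eq:B}
\norm{\phi_l}_{H^j}\leq Ck^{j-3/2}\quad(j\leq3),\qquad\norm{B}_{H^j}\leq Ck^{j+1/2}\quad(j\leq2).
\end{equation}

By construction, $u[B]$ solves $-\Delta u+E^{-1}e_3\wedge u+\nabla p=E^{-1}\theta e_3-\Delta u^0$, vanishes on the side wall, and satisfies the stress-free conditions on the plates. Hence
\[
|\mathfrak a(u[B],v)-E^{-1}\psca{\theta,v_3}|\leq C\big(1+\norm{u[B]}\big)\norm{v}\leq CE^{-1/6}\norm{\nabla v}\qquad(v\in\cV),
\]
where we used $\dive_hB=\sum_lq_l^2\phi_l$. To obtain an element of $\cV$, we set
\[
\tilde u=(B\rho',\,-\rho\,\dive_hB),\qquad\rho(x_3)=m^{-1}\chi_2(x_3)\sin(mx_3).
\]
For stress-free plates, $\tilde u=u[B]$. For no-slip plates, the difference $u^c=\tilde u-u[B]$ is supported in $\cP$, and the $j$-th derivative of $(\chi_2-1)\sin(mx_3)$ is $O(\delta^{1-j})$. By \eqref{eq:B} and \eqref{eq:P},
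\[
\norm{u^c}_{H^1}\leq Ck^{1/2}\delta^{-1/2},\qquad E^{-1}|\psca{e_3\wedge u^c,v}|\leq CE^{-1}k^{1/2}\delta^{3/2}\norm{\nabla v}.
\]
In both cases, we obtain $|\mathfrak a(\tilde u-U\theta,v)|\leq CE^{-5/12}\norm{\nabla v}$. We choose $v=U^*\zeta$ and use \eqref{eq:unif}:
\[
|\psca{\tilde u_3,\zeta}-K_E(\theta,\zeta)|=E\,|\mathfrak a(\tilde u-U\theta,U^*\zeta)|\leq CE^{1/12}.
\]
Finally, Green's formula, \eqref{eq:B} and \eqref{eq:dl} give
\[
\int_\Sigma\dive_hB\;\overline{\tilde f}=\sum_l\int_{\dd\Sigma}\dd_r\phi_l\;\overline{\tilde f}+O(k^{-1/2})\longrightarrow-m\Gamma_m\int_{\dd\Sigma}f\,\overline{\tilde f}.
\]
Since $\rho\to m^{-1}\sin(mx_3)$ uniformly, $\psca{\tilde u_3,\zeta}$ converges to $K_0(\theta,\zeta)$.
\end{proof}

\medskip
\noindent\textit{\textbf{Step 3.} An unstable eigenvalue.} The function $\theta=\mathrm I_n(qr)e^{in\vartheta}\sin(\pi x_3)$ solves \eqref{eq:eig} in $\cH_n$, with $K_0$ in place of $K_E$, provided that
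\[
\lambda=q^2-\pi^2\qquad\text{and}\qquad q\,\frac{\mathrm I_n'(qr_0)}{\mathrm I_n(qr_0)}=R\,\Gamma_\pi .
\]
Since $\kappa>\pi$, we have $0<\arg\Gamma_\pi=\arctan(\pi/\kappa)<\pi/4$. By \eqref{eq:bessel} and Rouch\'e's theorem, the second equation has a root $q=R\Gamma_\pi+O(1)$ as $R\to\infty$. We fix $R$, depending only on $r_0$, so large that $\lambda_0=q^2-\pi^2$ has positive real part.

For small $E\geq0$, let $T_E(\lambda)$ be the operator which represents the left-hand side of \eqref{eq:eig} on $\cH_n$, for the scalar product $\psca{\nabla\cdot,\nabla\cdot}$. It is a compact perturbation of the identity, and it is holomorphic in $\{\re\lambda>0\}$. The operator $T_0(\lambda)$ is coercive for large real $\lambda$, and $T_0(\lambda_0)$ is not invertible. By the analytic Fredholm theorem, $T_0$ is invertible on a small circle around $\lambda_0$.

Suppose that $T_E$ were invertible in the whole closed disc, for a sequence $E\to0$. By Lemma \ref{le:limit}, the inverses would be uniformly bounded on the circle, and hence at $\lambda_0$ by the maximum principle. Then $T_0(\lambda_0)$ would be invertible, which is false. For all small $E$, \eqref{eq:eig} therefore has a nonzero solution with $\re\lambda>0$. In particular $\Ra_L\leq R\,\Ta^{1/2}$.

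\medskip
\noindent\textit{\textbf{Step 4.} Comparison of the thresholds.} The lower bound on $\Ra_G$ follows from Theorem \ref{th:main} for $\Ra\geq1$, and from \eqref{eq:energy} for $\Ra<1$.

To see that $\Ra_G\leq\Ra_L$, in any of our geometries, suppose that conduction is globally stable. Take weak solutions with data $\eps(u_0,\theta_0)$ and divide them by $\eps$. By the energy inequalities, the quotients are bounded in $L^\infty_{loc}L^2\cap L^2_{loc}H^1$, and the nonlinear terms in their equations tend to zero with $\eps$. They converge weakly to the unique solution of the linearized system with data $(u_0,\theta_0)$, which inherits the exponential decay. We apply this to the real and imaginary parts of an eigenfunction, and find that every eigenvalue has negative real part. The proof of Theorem \ref{th:sharp} is complete.\hfill$\square$

\appendix

\section{The advection--diffusion equation}

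\begin{proof}[Proof of Lemma \ref{le:temp}]
We work on $\cO$. Approximate $u$ in $L^2(]0,T[\times\cO)$ by smooth divergence-free fields $u^k$ with compact support. The corresponding solutions $\zeta^k$ satisfy the energy identity. A subsequence converges weakly in $L^2(0,T;\cH)$, and weakly in $L^2$ at each time. The limit is a weak solution which satisfies \eqref{eq:tempenergy} with $t'=0$.

When $f=u_3$ and $\zeta_0=0$, we use the source $u_3^k$ in the approximate problem. Then $1-x_3+\zeta^k$ solves the homogeneous equation. Its initial and Dirichlet data lie in $[0,1]$, and its normal derivative vanishes on an insulating wall. By the maximum principle it takes values in $[0,1]$, so $|\zeta|\leq1$.

For uniqueness, let $\zeta$ be a weak solution with $f=0$ and $\zeta_0=0$, and put $h=-u\cdot\nabla\zeta\in L^1(]0,T[\times\cO)$. The eigenfunctions of the Laplacian are bounded, and testing against them shows that $\zeta(t)=\int_0^te^{(t-t')\Delta}h(t')\,dt'$. Approximate $h$ in $L^1$ by functions $h^k\in L^2$, and let $\zeta^k$ solve the heat equation with source $h^k$ and datum $0$. The heat semigroup is a contraction of $L^1$, so $\zeta^k\to\zeta$ in $L^\infty(0,T;L^1)$. With $G(y)=\int_0^y\arctan$, we have
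\[
\int_\cO G(\zeta^k(t))\leq\int_0^t\!\!\int_\cO h^k\arctan\zeta^k .
\]
In the limit, the right-hand side becomes $-\int_0^t\int_\cO u\cdot\nabla G(\zeta)=0$. Hence $\zeta=0$. Uniqueness allows us to restart the construction at any time $t'$, which gives \eqref{eq:tempenergy} in general.
\end{proof}

\end{document}
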